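# Cycles on Intersections of Small Multidegree: a Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paranjape proved that a subscheme of a large projective space, cut out by a fixed number of equations of fixed degrees, has Chow group $\mathbf Z$ in small dimensions. We give a short proof, which moves any subvariety into a fixed linear subspace in one step. The same construction yields his theorem on cycles of small codimension. A variant gives a bound, polynomial in the degrees, that is valid with integer coefficients.

## Introduction

We consider the Chow groups of a scheme $X=V(f_1,\ldots,f_r)\subset\mathbf P^n$, where the $f_i$ are arbitrary forms of degrees $1\le d_1\le\cdots\le d_r$. In this introduction the base field is algebraically closed.

A classical result of A. A. Roitman [11] is that $\mathrm{CH}_0(X)=\mathbf Z$ when $\sum d_i\le n$. The main theorem of K. H. Paranjape [10, (0.3) and (4.2.5)] extends this to cycles of any dimension. (The statement over more general fields is (2.2.1).)

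**Theorem 0.1.** *Fix $d_1,\ldots,d_r$ and $m\ge0$. For all large $n$, every such $X$ contains an $m$-plane, and $\mathrm{CH}_m(X)$ is freely generated by its class.*

The proof in [10] projects from a large linear subspace $L\subset X$ to obtain a fibration of lower multidegree. It then uses induction on the multidegree, for cycles of all dimensions $\le m$ and over varying function fields. Inside each step there is a second induction, on the dimension of the image of the cycle. We need neither induction. Given a subvariety $Z$ of dimension $m$, we join its generic point, inside $X$, to a whole $m$-plane of $L$. Once the $m$-plane is removed, the join is an $\mathbf A^{m+1}$-bundle. Such a bundle has $\mathrm{CH}_m=0$, so $Z$ is equivalent to a cycle on $L$.

The later proofs known to me for general $m$ have rational coefficients, and so do not give Theorem 0.1. H. Esnault, M. Levine and E. Viehweg [3] obtain $\mathrm{CH}_m(X)_{\mathbf Q}=\mathbf Q$ for $n\ge\sum\binom{d_i+m}{m+1}$ when the degrees are at least 3; see [8] and [5] for improvements. Integral results with good bounds, under smoothness hypotheses, are due to Z. Tian and H. R. Zong [12] for $m=1$, and to X. Pan [9] for $m=2$ and $r=1$. As a supplement we prove:

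**Proposition 0.2.** *The conclusion of Theorem 0.1 holds whenever*
$$n\ \ge\ m+2\sum_{i=1}^r\,(1^m+2^m+\cdots+d_i^m).$$

Applying the construction for Theorem 0.1 to $Z=X$ recovers the weak Lefschetz statement [10, (0.1)]. (See (4.2) for a fuller version.)

**Theorem 0.3.** *Fix $d_1,\ldots,d_r$ and $m\ge0$. If $n$ is large and $X$ is a smooth variety, then $\mathrm{CH}^m(X)_{\mathbf Q}\cong\mathbf Q$.*

Section 1 lists the standard facts we quote and proves an elementary lemma on forms. Theorem 0.1 is proved in Section 2. Sections 3 and 4 treat (0.2) and (0.3), and play no part in the proof of (0.1).

Several ideas are borrowed. The use of a large linear subspace, together with zeros of forms over function fields, is from [10]. Lemma 1.5 is a weak form of a result of D. Leep and W. Schmidt [7], proved by an induction going back to R. Brauer [2]; it is also needed in [10]. Section 3 combines the filtration by families of linear spaces from [3] with an extension of Pan's argument with pairs of lines [9, §2]. The deduction of (4.2) from a decomposition of the diagonal is the method of S. Bloch and V. Srinivas [1], as extended in [10, §5]. I have not found the one-step argument of Section 2, or the integral bound (0.2), in the literature.

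## 1. Preliminaries on Cycles and Forms

Schemes are of finite type over a field $k$ of any characteristic, and varieties are integral. We write $\mathbf P(E)$ for the space of lines in a vector space or bundle $E$. A form *vanishes on* a subspace if its restriction is the zero polynomial.

**Fact 1.1** ([4, Proposition 1.8]). If $Y'\subset Y$ is closed, then
$$\mathrm{CH}_j(Y')\to\mathrm{CH}_j(Y)\to\mathrm{CH}_j(Y-Y')\to0$$
is exact.

**Fact 1.2** ([4, Proposition 1.9]). If $Y\to B$ is Zariski locally on $B$ a product with $\mathbf A^s$, then the pull-back $\mathrm{CH}_{j-s}(B)\to\mathrm{CH}_j(Y)$ is surjective. In particular $\mathrm{CH}_j(Y)=0$ for $j<s$.

**Fact 1.3** (Tsen–Lang [6]). Let $K$ be finitely generated of transcendence degree $t$ over an algebraically closed field. Forms over $K$ of positive degrees $e_1,\ldots,e_a$ in more than $\sum e_i^t$ variables have a common non-trivial zero.

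**Definition 1.4.** Let $c\ge1$. A field has *property $P(d,c)$* if every form over it of degree between $1$ and $d$, in more than $c$ variables, has a non-trivial zero.

**Lemma 1.5.** *Fix $c$. There are integers $\nu(d,r,s)\ge s$ such that, over any field $K$ with property $P(d,c)$, any $r$ or fewer forms of degrees between $1$ and $d$ on a vector space of dimension $\ge\nu(d,r,s)$ vanish on a common subspace of dimension $s$.*

*Proof.* We use induction on $d$; for $d=0$ there are no forms. It suffices to treat a single form $f$, since we may then put $\nu(d,r,s)=\nu(d,1,\nu(d,r-1,s))$.

By induction on $s$, starting from $s=0$, we may suppose that $f$ vanishes on a subspace $S$ of dimension $s-1$. Choose a complement $T$, and for $x\in S$, $y\in T$ expand
$$f(x+y)=f(y)+\sum_{0<|\alpha|<\deg f}x^\alpha g_\alpha(y)$$
in monomials in coordinates on $S$. There are at most $s^d$ forms $g_\alpha$, with degrees between $1$ and $d-1$. If $\dim T\ge\nu(d-1,s^d,c+1)$, they vanish on a subspace of $T$ of dimension $c+1$. This subspace contains a zero $y\neq0$ of $f$, and then $f$ vanishes on $S\oplus Ky$. $\square$

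## 2. Cycles of Small Dimension

We first describe the argument for curves on a cubic. The general proof, in the second part, does not depend on this example.

### 2.1 Curves on a cubic

Let $k$ be algebraically closed, and let the cubic $X=V(f)$ contain a $5$-plane $L=\mathbf P(U)$. Take a curve $Z\subset X$ not contained in $L$, with function field $K$ and generic point $[z]$. For $u\in U_K$ we have $f(z+u)=g_1(u)+g_2(u)$, with $g_1$ linear and $g_2$ quadratic.

By (1.3), $g_2$ has a zero $y\ne0$ in $\ker g_1$. It has another in $y^\perp/Ky$, where the orthogonal is taken in $\ker g_1$, since this quotient has dimension at least 3. So $g_1$ and $g_2$ vanish on a line of $L_K$, and the plane joining this line to $[z]$ lies in $X_K$.

Over the normalisation of $Z$, the plane spreads out to a $\mathbf P^2$-bundle mapping to $X$, and the line to a $\mathbf P^1$-bundle mapping to $L$. The complement of the second in the first is an $\mathbf A^2$-bundle, so it has $\mathrm{CH}_1=0$. By (1.1), $Z$ is rationally equivalent to a cycle on $L$.

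### 2.2 Arbitrary multidegree

**Theorem 2.2.1.** *Let $d=d_r$. Suppose that every finitely generated extension of $k$ of transcendence degree at most $m$ has property $P(d,c)$. Put $N=\nu(d,rd,m+1)$ and let $n+1\ge\nu(d,r,N)$. Then for any forms $f_1,\ldots,f_r$ of degrees $d_1,\ldots,d_r$, the scheme $X=V(f_1,\ldots,f_r)\subset\mathbf P^n_k$ contains an $m$-plane, and $\mathrm{CH}_m(X)$ is freely generated by its class.*

*Proof.* Write $\mathbf P^n=\mathbf P(V)$. By (1.5) the $f_i$ vanish on a subspace $U\subset V$ of dimension $N\ge m+1$. Put $L=\mathbf P(U)\subset X$. The composite
$$\mathbf Z=\mathrm{CH}_m(L)\to\mathrm{CH}_m(X)\to\mathrm{CH}_m(\mathbf P^n)$$
is an isomorphism. So it suffices to show that the class of each $m$-dimensional subvariety $Z\subset X$ comes from $L$. We may assume that $Z\not\subset L$.

*Step 1: join the generic point of $Z$ to an $m$-plane of $L$.* Let $K=k(Z)$, and let $z\in V_K-U_K$ represent the generic point of $Z$. The polynomials $u\mapsto f_i(z+u)$ on $U_K$ have no constant term. Their homogeneous components are therefore at most $rd$ forms of degrees between $1$ and $d$. By (1.5) these vanish on a subspace $F\subset U_K$ of dimension $m+1$. Being homogeneous, the $f_i$ then vanish on $E=F\oplus Kz$.

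*Step 2: take the closure.* Let $B$ be the reduced closure of the image of the $K$-point $([z],F,E)$ in
$$Z\times\mathrm{Gr}(m+1,U)\times\mathrm{Gr}(m+2,V).$$
It is a projective variety, and the projection $\pi:B\to Z$ is birational. The three factors give tautological subbundles $\mathcal L,\mathcal F,\mathcal E$ of $V\otimes\mathcal O_B$, of ranks $1$, $m+1$, $m+2$. The inclusions $\mathcal L,\mathcal F\subset\mathcal E$ and the vanishing of the $f_i$ on $\mathcal E$ hold at the generic point of $B$, hence everywhere. We obtain a proper morphism
$$q:\mathbf P(\mathcal E)\to X.$$
It maps $\mathbf P(\mathcal F)$ into $L$, and on the section $Z'=\mathbf P(\mathcal L)\cong B$ it equals $\pi$. The complement $\mathbf P(\mathcal E)-\mathbf P(\mathcal F)$ is locally on $B$ a product with $\mathbf A^{m+1}$, since locally $\mathcal F$ is free and $\mathcal E=\mathcal F\oplus\mathcal O_B$.

*Step 3: move the cycle.* By (1.2) we have $\mathrm{CH}_m(\mathbf P(\mathcal E)-\mathbf P(\mathcal F))=0$. By (1.1) the class $[Z']$ comes from $\mathbf P(\mathcal F)$. Hence $[Z]=q_*[Z']$ comes from $L$. $\square$

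**Remark 2.2.2.** If $k$ is finitely generated of transcendence degree $t$ over an algebraically closed field, the hypothesis holds with $c=d^{t+m}$ by (1.3). This proves Theorem 0.1.

**Remark 2.2.3.** The hypothesis of [10, (4.2.5)] is written for the degree $d_r$ alone. The proof there uses all degrees up to $d_r$, as in (1.4), and the statement has to be read in this way. Indeed, take $k=\mathbf R$, $m=0$ and degrees $(2,3)$. Cubic forms in two or more variables have non-trivial zeros over $\mathbf R$ and $\mathbf C$, but $X$ has no real point if $f_1=\sum x_j^2$.

## 3. An Explicit Bound

The numbers $\nu$ grow quickly. To get a good bound we replace the single join by a chain of joins. In this section $k$ is algebraically closed and $n$ satisfies the inequality of (0.2). A subspace or subbundle is *isotropic* if all the $f_i$ vanish on it. In the two lemmas, $0\le s\le m$ and $K$ is a finitely generated extension of $k$ of transcendence degree $m-s$.

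**Lemma 3.1.** *Let $A,A'\subset V_K$ be isotropic of dimension at most $s+1$, with $\dim(A\cap A')\le s$. Then there is a vector $y\notin A\cap A'$ such that $A+Ky$ and $A'+Ky$ are isotropic.*

*Proof.* Expand $f_i(x+y)$ in monomials in the coordinates of $x\in A$. The space $A+Ky$ is isotropic if the coefficients, which are forms in $y$, are all zero. Those of degree $0$ vanish already. For $1\le j\le d_i$, there are at most $(d_i+1-j)^s$ of degree $j$, since this bounds the number of monomials of degree $d_i-j$ in $s+1$ variables. The same holds for $A'$. The sum of the $(m-s)$-th powers of the degrees of all these equations is thus at most
$$2\sum_i\sum_{j=1}^{d_i}j^{m-s}(d_i+1-j)^s\ \le\ 2\sum_i\sum_{j=1}^{d_i}j^m\ \le\ n-m,$$
by the rearrangement inequality. A complement of $A\cap A'$ has dimension greater than $n-m$, so by (1.3) it contains a non-zero solution. $\square$

Call two subspaces *adjacent* if they are equal, or are hyperplanes in a common isotropic subspace.

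**Lemma 3.2.** *Any two isotropic subspaces $A,A'\subset V_K$ of dimension $s+1$ are joined by a finite chain in which consecutive members are adjacent.*

*Proof.* If $A\ne A'$, put $I=A\cap A'$ and take $y$ as in (3.1). Choose subspaces $A_1\subset A+Ky$ and $A_1'\subset A'+Ky$ of dimension $s+1$, both containing $I+Ky$. They are adjacent to $A$ and $A'$ respectively, and $\dim(A_1\cap A_1')>\dim I$. We conclude by descending induction on $\dim I$. $\square$

*Proof of (0.2).* Repeated use of (3.1), with $K=k$, $s=m$ and $A=A'$, gives isotropic subspaces $U_0\subset\cdots\subset U_m$ of $V$ with $\dim U_j=j+1$. Put $\Lambda=\mathbf P(U_m)$.

For $0\le s\le m$, consider projective varieties $B$ of dimension $m-s$ with an isotropic subbundle $\mathcal A\subset V\otimes\mathcal O_B$ of rank $s+1$. Let $\langle\mathcal A\rangle\in\mathrm{CH}_m(X)$ be the push-forward of $[\mathbf P(\mathcal A)]$, and let $G_s$ be the subgroup generated by these classes. Put $G_{m+1}=0$. Taking $B\subset X$ and $\mathcal A=\mathcal O_B(-1)$ shows that $G_0=\mathrm{CH}_m(X)$. Since $[\Lambda]$ has degree one, it suffices to prove that
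$$G_s\subset G_{s+1}+\mathbf Z[\Lambda].$$

Given $(B,\mathcal A)$, put $K=k(B)$ and join the generic fibre of $\mathcal A$ to $(U_s)_K$ by (3.2). Replace $B$ by the closure of the graph of the resulting rational map to a product of Grassmannians. This does not change $\langle\mathcal A\rangle$. The members of the chain, and the isotropic spaces linking them, now extend to isotropic subbundles.

Let $\mathcal A_1,\mathcal A_2\subset\mathcal E$ be a link, and let $p:\mathbf P(\mathcal E)\to B$ be the projection. The divisor $\mathbf P(\mathcal A_j)$ has line bundle $\mathcal O(1)\otimes p^*(\mathcal E/\mathcal A_j)$. Hence
$$[\mathbf P(\mathcal A_1)]-[\mathbf P(\mathcal A_2)]\in p^*\mathrm{CH}_{m-s-1}(B),$$
and so $\langle\mathcal A_1\rangle-\langle\mathcal A_2\rangle\in G_{s+1}$. Thus $\langle\mathcal A\rangle$ is congruent modulo $G_{s+1}$ to the push-forward of $[B\times\mathbf P(U_s)]$. This is zero if $s<m$, since the image has dimension $s$, and it is $[\Lambda]$ if $s=m$. $\square$

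## 4. Cycles of Small Codimension

Let $k$ be algebraically closed, and let $n$, $X$ and $L$ be as in (2.2.1) and its proof. Assume that $X$ is a smooth variety, and write $h$ for its hyperplane class.

**Proposition 4.1.** *There are an integer $\delta>0$, a closed subset $W\subset X$ which is empty or of pure codimension $m+1$, and an equality*
$$\delta\,[\Delta_X]=\Gamma_1+\Gamma_2\quad\text{in }\mathrm{CH}_{\dim X}(X\times X),$$
*with $\Gamma_1$ supported on $X\times L$ and $\Gamma_2$ supported on $W\times X$.*

*Proof.* We may assume that $X\ne L$. Carry out Steps 1 and 2 of (2.2.1) with $Z=X$, taking for $K$ an algebraic closure of $k(X)$. These steps do not use the dimension of $Z$, and $K$ has property $P(d,c)$. The only change is that $\pi:B\to X$ is now generically finite, of some degree $\delta>0$.

Let $p:\mathbf P(\mathcal E)\to B$ be the projection. By (1.1) and (1.2),
$$[Z']=\gamma+p^*\beta,$$
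where $\gamma$ is supported on $\mathbf P(\mathcal F)$ and $\beta$ is a cycle of dimension $\dim X-m-1$ on $B$. Push this forward by $(\pi p,q):\mathbf P(\mathcal E)\to X\times X$. The left side becomes $\delta[\Delta_X]$. The two terms on the right have the required supports, provided $W$ is chosen to contain the image under $\pi$ of the support of $\beta$. $\square$

**Theorem 4.2.** *For every $j$, the space $\mathrm{CH}^j(X)_{\mathbf Q}$ is spanned by $h^j$ and the image of $\mathrm{CH}_{\dim X-j}(W)$. In particular:*

1. *$\mathrm{CH}^j(X)_{\mathbf Q}=\mathbf Q\,h^j\cong\mathbf Q$ for $0\le j\le m$;*
2. *$\mathrm{CH}^{m+1}(X)_{\mathbf Q}$ is spanned by $h^{m+1}$ and the finitely many components of $W$;*
3. *$\mathrm{CH}^{m+2}(X)_{\mathbf Q}$ is spanned by $h^{m+2}$ and the Weil divisors on $W$.*

*Proof.* Let $\alpha\in\mathrm{CH}^j(X)$. After subtracting a multiple of $h^j$ we may assume that $\alpha|_L=0$. By (4.1),
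$$\delta\alpha=\mathrm{pr}_{1*}(\Gamma_1\cdot\mathrm{pr}_2^*\alpha)+\mathrm{pr}_{1*}(\Gamma_2\cdot\mathrm{pr}_2^*\alpha).$$
The first term is zero by the projection formula, because $\mathrm{pr}_2^*\alpha$ restricts to zero on the smooth variety $X\times L$. The second is supported on $W$. This proves the first assertion. The rest follows because $W$ has codimension $m+1$, and $h^j|_L\ne0$ for $j\le m$. $\square$

Part (1) is Theorem 0.3. Parts (2) and (3) give, for our range of $n$, the finite dimensionality and representability statements of [10, (5.4)].
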